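# Eigenvalues of majorized Hermitian matrices with submodular bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fulton proved that Horn's inequalities alone govern the eigenvalues of Hermitian matrices with $C\le A+B$. We show that this remains true when the partial sums of the eigenvalues are only bounded by submodular and supermodular functions. More generally, it holds for any system of such relations whose spectra are jointly confined to a polyhedron with an exchange property. This property characterizes the constraints on the spectrum of a sum for which Horn's inequalities suffice. Integral problems have integral solutions, which gives criteria for exact sequences of modules over a discrete valuation ring.

## Introduction

The work of Klyachko [16], Knutson and Tao [17], Belkale [2], and Knutson, Tao and Woodward [18] gives a minimal list of inequalities for the eigenvalues $\alpha,\beta,\gamma$ of $n$ by $n$ Hermitian matrices with $C=A+B$; see [11] for a survey.

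We list eigenvalues in weakly decreasing order, and write $|x|_I=\sum_{i\in I}x_i$ and $|x|=\sum_i x_i$. For $I=\{i_1<\dots<i_r\}\subset[n]$, let $\lambda(I)=(i_r-r,\dots,i_1-1)$. Subsets $I(1),\dots,I(m),K$ of $[n]$ with a common cardinality $r$, $0\le r\le n$, form a *Horn tuple* if the Schur function $s_{\lambda(K)}$ has coefficient $1$ in $\prod_s s_{\lambda(I(s))}$.

Answering a question of Friedland [9], Fulton [12] proved that matrices with $C\le A+B$ exist exactly when
$$|\gamma|_K\le|\alpha|_I+|\beta|_J\quad\text{for all Horn triples }(I,J,K).\tag{$\dagger$}$$
Buch [5] added a bound on the rank of $A+B-C$. Bercovici, Li and Timotin [3] allowed each eigenvalue to range over its own interval, for real or integer eigenvalues. Theirs is the most general result of this kind known to us, and it contains the criteria of Fulton and Buch.

Here we allow constraints that couple different eigenvalues. A real function $f$ on subsets, with $f(\emptyset)=0$, is *submodular* if $f(I\cup J)+f(I\cap J)\le f(I)+f(J)$, and *supermodular* if $-f$ is submodular. Call $f$ *shifted* if its value does not decrease when an element $i+1$ of a set is replaced by an element $i$ not in the set.

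**Theorem 1.** *Let $f,g,h$ be shifted functions on the subsets of $[n]$, with $f,g$ submodular and $h$ supermodular. There are Hermitian matrices $C\le A+B$ whose eigenvalues satisfy*
$$|\alpha|_I\le f(I),\quad|\beta|_I\le g(I),\quad|\gamma|_I\ge h(I)\quad\text{for all }I,\text{ with equality for }I=[n],\tag{$*$}$$
*if and only if $h(K)\le f(I)+g(J)$ for all Horn triples $(I,J,K)$.*

Fulton's theorem is the case of additive functions. In particular, no nonempty triple can be omitted ([12, Theorem 6], [18]). The case $g=0$ is Frank's discrete separation theorem [8] for shifted functions.

**Theorem 2.** *Suppose also that $f,g,h$ are integer valued and nondecreasing under inclusion. Over any discrete valuation ring, the same inequalities are necessary and sufficient for the existence of an exact sequence $B\to C\to A$ of finitely generated torsion modules whose types $\beta,\gamma,\alpha$ have at most $n$ parts and satisfy $(*)$.*

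These theorems raise the question of exactly which constraints produce no new inequalities. Fulton's problem asks that the spectrum of $A+B$ lie in the set $\{x: x_i\ge\gamma_i\text{ for all }i\}$, and we may replace this by an arbitrary set $Q$. The summands determine the trace of the sum, so we may assume that $|x|$ is constant on $Q$. With $e_i$ the standard basis vectors, consider the following *exchange property*.

> **(E)** Let $x,y\in Q$ and $x_i>y_i$, where $i$ is the last index or $x_i>x_{i+1}$. Then $x-\epsilon e_i+\epsilon e_j\in Q$ for some $\epsilon>0$ and some $j$ with $x_j<y_j$.

**Theorem 3.** *Let $Q$ be any nonempty set of weakly decreasing $n$-tuples with a common sum $T$, and set $q(K)=\inf_{x\in Q}|x|_K$. The following are equivalent:*

1. *$Q$ is a convex polyhedron satisfying* (E).
2. *For every $m$, and all weakly decreasing $\alpha(1),\dots,\alpha(m)$ with total sum $T$, there are Hermitian matrices with these eigenvalues whose sum has its spectrum in $Q$ if and only if $q(K)\le\sum_s|\alpha(s)|_{I(s)}$ for all Horn tuples.*
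3. *The assertion in* (2) *holds for $m=3$.*

The number $3$ cannot be lowered to $2$.

Section 2 proves a minimax theorem and an integrality theorem for any number of relations with jointly constrained spectra. It applies these to long exact sequences, which Chindris [6] treated for fixed types, and ends with a version for compact Lie groups.

The proofs in [12], [5] and [3] split the spectra along an inequality that has become an equality. We instead minimize the norm of the sum over eigenvectors and eigenvalues together. Varying the eigenvectors produces a Horn inequality. Varying the eigenvalues shows that, unless the problem is solvable, this one inequality fails on the whole constraint set.

The first step comes from the work of Kirwan [14] and Belkale [2]. The second adapts the minimum norm method for submodular functions (see [10]). The integrality argument is modeled on Edmonds' polymatroid intersection theorem [7]. Property (E) is a version, for decreasing sequences, of the exchange axiom for M-convex sets [19].

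## Section 1. Preliminaries on polyhedra and Schubert calculus

Let $E$ be a finite set divided into totally ordered *strings*, and write $i+1$ for the successor of $i$ in its string. Property (E) and the word "shifted" are understood string by string.

A vector $x\in\mathbb R^E$ is *decreasing* if it weakly decreases along each string. Sorting each string of an arbitrary $x$ gives a decreasing vector $x^\downarrow$. A *tie* of a decreasing $x$ is a maximal interval of a string on which $x$ is constant; it may have one element. A vector $\eta$ is *adapted* to $x$ if it weakly increases along each tie of $x$. The *levels* of $\eta$ are the nonempty sets $\{i:\eta_i=t\}$, and its *upper sets* are the sets $\{i:\eta_i>t\}$. Inequalities between vectors are coordinatewise.

**Proposition 1.** *Let $Q$ be a nonempty polyhedron of decreasing vectors on which $|x|$ is constant. Then* (E) *is equivalent to each of the following.*

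**(G)** *If $x$ minimizes $\eta\cdot z$ over $z\in Q$, and $\eta$ is adapted to $x$, then $x$ minimizes $|z|_S$ over $Q$ for every upper set $S$ of $\eta$.*

**(L)** *If $a\le b$ are decreasing, and $Q$ has a point $\ge a$ and a point $\le b$, then $Q$ has a point $z$ with $a\le z\le b$.*

Condition (L) is of the kind established for the Horn cone in [3, §3].

*Proof.* (E) $\Rightarrow$ (G). Suppose $y\in Q$ and $|y|_S<|x|_S$. Moving $y$ toward $x$, we may assume that every decreasing vector lying coordinatewise between $x$ and $y$ has its ties inside those of $x$. Among the $z\in Q$ between $x$ and $y$ with $|z|_S\le|y|_S$, take one minimizing $\sum|z_i-x_i|$.

Suppose $z_i>x_i$ for some $i\in S$. Since $\eta$ is adapted, we may take $i$ last in its tie of $z$. Then (E), applied to $z$ and $x$ with $\epsilon$ small, moves $z$ closer to $x$ without increasing $|z|_S$, a contradiction. Hence $z\le x$ on $S$.

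Some $i\in S$ has $z_i<x_i$, and we may take it last in its tie of $x$. By (E), $x-\epsilon e_i+\epsilon e_j\in Q$ for some $j$ with $x_j<z_j$. Then $j\notin S$, so $\eta_j<\eta_i$. This contradicts the minimality of $\eta\cdot x$.

(G) $\Rightarrow$ (L). Let $d(z)$ be the Euclidean distance from $z$ to the box $[a,b]$. The gradient of $\frac12d^2$ at $z$ is
$$\pi_i=\max(z_i-b_i,0)-\max(a_i-z_i,0),\tag{1}$$
which is adapted to $z$ whenever $z$ is decreasing. Take $z\in Q$ minimizing $d$, so that $z$ minimizes the linear form $\pi$ on $Q$. By (G), $z$ minimizes the sum over $\{\pi>0\}$. Comparison with a point $\le b$ shows that this set is empty. Likewise $z$ minimizes the sum over $\{\pi\ge0\}$, and so maximizes the sum over $\{\pi<0\}$. Comparison with a point $\ge a$ shows that this set is empty too.

(L) $\Rightarrow$ (E). For small $\epsilon>0$, the vectors $a=x-\epsilon e_i$ and $b=\max(x,y)-\epsilon e_i$ are decreasing, with $x\ge a$ and $y\le b$. So $Q$ contains a point $z=x-\epsilon e_i+t$, where $t\ge0$, $|t|=\epsilon$, and $t$ is supported on $\{j:x_j<y_j\}$.

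Let $j$ be the first index with $t_j>0$ in some string. The vectors $b'=x+t_je_j$ and $a'=b'-\epsilon e_i$ are decreasing, with $x\le b'$ and $z\ge a'$. The only point of $[a',b']$ with sum $|x|$ is $x-t_je_i+t_je_j$, so it lies in $Q$. ∎

An *exchange polyhedron* is a nonempty polyhedron $P\subset\mathbb R^E$ such that $|x|$ is constant on $P$, $x\in P$ implies $x^\downarrow\in P$, and the set $P^\downarrow$ of decreasing points of $P$ satisfies (E). We allow $P=P^\downarrow$. Set
$$p(S)=\inf_{x\in P}|x|_S,$$
and call $P$ *integral* if all finite values of $p$ are integers.

**Lemma 1.** *Let $P$ be an exchange polyhedron. If $x\in P^\downarrow$ minimizes over $P^\downarrow$ a linear form $\eta$ adapted to $x$, then $|x|_S=p(S)$ for every upper set $S$ of $\eta$.*

*Proof.* Otherwise there are points $z\in P$ arbitrarily near $x$ with $|z|_S<|x|_S$. Sorting such a $z$ only permutes entries within ties of $x$. Since $S$ meets each tie in a final segment, $|z^\downarrow|_S\le|z|_S$. This contradicts (G). ∎

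To verify (E) for $P^\downarrow$, it is enough to find $j$ with $x_j<y_j$ and $x-\epsilon e_i+\epsilon e_j\in P$. Indeed, for small $\epsilon$, sorting replaces $j$ by the first index $j'$ of its tie, and $x_{j'}<y_{j'}$.

On a string of length $n$, put $x^*=(-x_n,\dots,-x_1)$ and $I^\vee=\{n+1-i:i\in I\}$. The following are exchange polyhedra.

**(a)** For $h$ shifted and supermodular, let
$$P(h)=\{x:\ |x|_S\ge h(S)\text{ for all }S,\ |x|=h(E)\}.$$
By [7], $P(h)$ is nonempty and $p=h$. Since $h$ is shifted, interchanging entries $x_i<x_{i+1}$ preserves membership, so $P(h)$ is closed under sorting. The sets with $|x|_S=h(S)$ are closed under intersection, so there is a smallest one containing $i$. If $x_i>y_i$, that set contains a $j$ with $x_j<y_j$, and $x-\epsilon e_i+\epsilon e_j\in P(h)$ for small $\epsilon$.

**(b)** A nonempty set $\{x:a\le x\le b,\ |x|=T\}$, with $a,b$ decreasing and possibly having infinite entries. Here $p(S)=\max(|a|_S,\,T-|b|_{E\setminus S})$.

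**(c)** The cone $\{(\nu,\nu^*):\nu\in\mathbb R^n_{\ge0}\}$ on two strings. For (E), take $j$ to be the mirror image of $i$ in the other string. Being a cone, it is integral.

**(d)** Products of exchange polyhedra, and their images under $x\mapsto x^*$, by the symmetry of (L). Both operations preserve integrality. A nonempty intersection of an exchange polyhedron with a cube $[-M,M]^E$ is also an exchange polyhedron.

We turn to Schubert calculus, with the notation of [12]. For a complete flag $F_\bullet$ in $\mathbb C^n$, let $\Omega_I(F_\bullet)$ be the variety of $r$-planes $L$ with $\dim(L\cap F_{i_k})\ge k$ for all $k$, and let $\omega_I$ be its class. Let $R^n(m)$ be the set of $m$-tuples $(I(1),\dots,I(m))$ of a common cardinality $r$, $0\le r\le n$, for which $\prod\omega_{I(s)}$ is the class of a point. By Poincaré duality,
$$(I(1),\dots,I(m),K)\text{ is a Horn tuple}\iff(I(1)^\vee,\dots,I(m)^\vee,K)\in R^n(m+1).\tag{2}$$

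Write $R_A(L)$ for the trace of the compression of $A$ to $L$. Suppose $A$ has eigenvalues $\alpha$, and $F_k$ is spanned by its first $k$ eigenvectors. The Hersch–Zwahlen lemma [11, Prop. 1] gives $R_A(L)\ge|\alpha|_I$ for all $L\in\Omega_I(F_\bullet)$. Schubert varieties whose classes have nonzero product meet for every choice of flags. So if $B=\sum A(s)$, and $B_+$ is its positive part, then
$$\sum_s|\alpha(s)|_{I(s)}\le\operatorname{tr}B_+\qquad\text{for all }(I(1),\dots,I(m))\in R^n(m).\tag{3}$$

The next lemma is known in substance ([14], [2]). We prove it in the form needed. Here $E$ consists of $m$ strings of length $n$, and $\|B\|^2=\operatorname{tr}B^2$.

**Lemma 2.** *Suppose $A(1),\dots,A(m)$ minimize the norm of $B=\sum A(s)$ among Hermitian matrices with eigenvalues $x=(x(1),\dots,x(m))$. Then for each $s$ there is an orthonormal basis $u_1(s),\dots,u_n(s)$ with*
$$A(s)u_i(s)=x_i(s)u_i(s),\qquad Bu_i(s)=\xi_i(s)u_i(s),$$
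*where $\xi$ is adapted to $x$. Every upper set of $\xi$ belongs to $R^n(m)$.*

*Proof.* Conjugate $A(s)$ by $e^{\tau Y_s}$, with $Y_s$ skew-Hermitian. The change in $\|B\|^2$, up to $O(\tau^3)$, is
$$2\tau\sum_s\operatorname{tr}\big(Y_s[A(s),B]\big)+\tau^2\Big(\Big\|\sum_s[Y_s,A(s)]\Big\|^2-\sum_s\operatorname{tr}\big([Y_s,B][Y_s,A(s)]\big)\Big).\tag{4}$$
The linear term must vanish, so $B$ commutes with each $A(s)$. Choose common eigenbases, and order them within ties so that $\xi$ is adapted. Let $F_\bullet(s)$ be the corresponding flags.

Let $(I(1),\dots,I(m))$ be the upper set $\{\xi>t\}$, and let $U$ be the sum of the eigenspaces of $B$ with eigenvalue greater than $t$. For each $s$, $U$ is spanned by the $u_i(s)$ with $i\in I(s)$. It therefore lies in the open cell of $\Omega_s=\Omega_{I(s)}(F_\bullet(s))$. Any $L\in\bigcap\Omega_s$ satisfies
$$R_B(L)\ge\sum_s|x(s)|_{I(s)}=R_B(U).$$
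Since $U$ is the unique maximizer of $R_B$ among subspaces of its dimension, $\bigcap\Omega_s=\{U\}$.

It remains to show that the intersection is transversal. In $\operatorname{Hom}(U,U^\perp)$, the orthogonal complement $N_s$ of the tangent space to $\Omega_s$ is spanned by the elementary maps $u_i(s)\mapsto u_j(s)$ with $i\in I(s)$, $j\notin I(s)$ and $i<j$. For such a pair $\xi_i(s)>\xi_j(s)$. As $\xi$ is adapted, also $x_i(s)>x_j(s)$.

If transversality fails, there are $X_s\in N_s$, not all zero, with $\sum X_s=0$. Take $Y_s$ skew-Hermitian and supported on these pairs, with
$$(Y_s)_{ji}=\frac{(X_s)_{ji}}{x_i(s)-x_j(s)}$$
in the basis $u(s)$. Then $[Y_s,A(s)]=X_s+X_s^*$, and the coefficient of $\tau^2$ in (4) is
$$-2\sum_{s,i,j}|(X_s)_{ji}|^2\,\frac{\xi_i(s)-\xi_j(s)}{x_i(s)-x_j(s)}<0.$$
This contradicts minimality. ∎

## Section 2. General theorems and proofs

Fix positive integers $n_v,m_v$ for $1\le v\le k$. A *family* consists of Hermitian $n_v$ by $n_v$ matrices $A_v(s)$, $1\le s\le m_v$, and its *sums* are $B_v=\sum_sA_v(s)$. Let $E$ have one string of length $n_v$ for each pair $(v,s)$, so that the eigenvalues of a family form a decreasing vector in $\mathbb R^E$. Let $\mathcal R$ be the collection of subsets of $E$ whose $v$-th part lies in $R^{n_v}(m_v)$ for every $v$.

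**Theorem 4.** *For an exchange polyhedron $P\subset\mathbb R^E$,*
$$\min\sum_v\operatorname{tr}(B_v)_+=\max_{S\in\mathcal R}p(S),$$
*where the minimum is over families with eigenvalues in $P$. In particular, such a family with all $B_v\le0$ exists if and only if $p(S)\le0$ for all $S\in\mathcal R$.*

If $|x|=0$ on $P$, the conditions $B_v\le0$ force $B_v=0$. By [12, Theorem 3], the existence statement also holds for real symmetric and quaternionic Hermitian matrices. For $k=1$ it is that theorem when $P$ is a point, and it is the interval criterion of [3] when $P$ is of type (b) with $T=0$.

*Proof.* The inequality $\ge$ follows from (3). For the converse, replace $P$ by its intersection with a large cube. Choose the cube to contain, for each $S\in\mathcal R$, a point of $P$ at which $|x|_S$ is minimal or negative. Since $\emptyset\in\mathcal R$, the right side is unchanged.

By compactness, some family with eigenvalues $x\in P$ minimizes $\sum\|B_v\|^2$. Lemma 2, applied for each $v$, gives eigenbases and a vector $\xi\in\mathbb R^E$ adapted to $x$. For $z\in P^\downarrow$, keep these bases and replace $x$ by $x+\tau(z-x)$. The derivative of $\sum\|B_v\|^2$ at $\tau=0$ is $2\xi\cdot(z-x)$. Hence $x$ minimizes $\xi$ on $P^\downarrow$.

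Let $S=\{\xi>0\}$. By Lemma 2, $S\in\mathcal R$. Taking traces on the positive spectral subspaces of the $B_v$, and using Lemma 1, we get
$$\sum_v\operatorname{tr}(B_v)_+=|x|_S=p(S).\qquad∎$$

**Theorem 5.** *Let $P$ be an integral exchange polyhedron. Suppose a family with eigenvalues $x^0\in P$ has all $B_v\le0$. Then so does a family with integer eigenvalues $x\in P$, where $\lfloor x^0\rfloor\le x\le\lceil x^0\rceil$.*

*Proof.* Adjoin $-B_v$ to the $v$-th group of matrices. Multiply $P$ by the polyhedron of nonnegative vectors on the new strings with sum $-|x^0|$, which is integral of type (b). This reduces us to the case in which all $B_v=0$.

Let $d$ be the distance to the box $[\lfloor x^0\rfloor,\lceil x^0\rceil]$. Let $\eta\in\mathbb R^E$ have distinct powers of $2$ as entries, increasing along each string. For each integer $N\ge1$, minimize
$$\eta\cdot x+\frac N2\Big(d(x)^2+\sum_v\|B_v\|^2\Big)$$
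over families with eigenvalues $x\in P$. The minimum is attained, at a family with eigenvalues $x^N$, and it is at most $\eta\cdot x^0$. So these families are bounded, and $d(x^N)$ and their sums tend to $0$.

Let $\xi^N$ be given by Lemma 2, and $\pi^N$ by (1). As in the preceding proof, $x^N$ minimizes over $P^\downarrow$ the adapted form
$$\zeta^N=\eta+N\pi^N+N\xi^N.$$
Consider two partitions of $E$. The first is by the levels of $\zeta^N$. By Lemma 1 and integrality, $x^N$ has an integer sum on each class. The second is by $v$ and the levels of $\xi^N$. The sum of $x^N$ on one of these classes is the trace of $B_v$ on an eigenspace, and so tends to $0$.

Pass to a subsequence along which both partitions are constant and the families converge. The limit has all $B_v=0$, and its eigenvalue vector $x$ lies in $P$ and in the box. Moreover, $x$ has an integer sum on every class of either partition.

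Form a bipartite multigraph whose vertices are the classes of the two partitions. For each $i$ with $x_i\notin\mathbb Z$, draw an edge joining the two classes that contain $i$. No vertex has degree $1$, so if there is an edge, there is a cycle.

The alternating sums of $\zeta^N$ and of $\xi^N$ around this cycle vanish. For large $N$, $\pi^N$ vanishes on its edges, since the corresponding $x_i$ lie strictly between their bounds. Hence an alternating sum of distinct entries of $\eta$ vanishes, which is impossible. Therefore $x$ is an integer vector. ∎

*Proof of Theorems 1 and 2.* The functions $f'(I)=-f(I^\vee)$ and $g'(I)=-g(I^\vee)$ are shifted and supermodular. Condition $(*)$ says that
$$(\alpha^*,\beta^*,\gamma)\in P(f')\times P(g')\times P(h).$$
For this product, $p(I^\vee,J^\vee,K)=h(K)-f(I)-g(J)$. Theorem 1 is therefore Theorem 4 for the relation $(-A)+(-B)+C\le0$, translated by (2).

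Under the hypotheses of Theorem 2 this product is integral, and $(*)$ forces $\alpha,\beta,\gamma\ge0$. By Theorem 5, the inequalities hold exactly when there are partitions satisfying $(*)$ and $(\dagger)$. By [12, Theorem 2], $(\dagger)$ is equivalent for partitions to the existence of an exact sequence $B\to C\to A$ with those types. ∎

*Proof of Theorem 3.* For (1) $\Rightarrow$ (2), apply Theorem 4 to $\{\alpha(1)^*\}\times\dots\times\{\alpha(m)^*\}\times Q$ and use the equivalence (2) of Section 1. The implication (2) $\Rightarrow$ (3) is trivial.

Assume (3). Taking $\alpha(2)=\alpha(3)=0$ describes $Q$ by finitely many closed linear conditions, so $Q$ is a polyhedron. By Proposition 1, it suffices to prove (G). Let $x^0\in Q$ minimize an adapted form $\eta^0$, and let $S\ne\emptyset,[n]$ be an upper set of $\eta^0$.

Let $F$ be the face of $Q$ on which $\eta^0$ is minimal, and let $x$ lie in its relative interior. Every point of $F$ is constant on the ties of $x$, so $\eta^0$ is adapted to $x$. Let $V$ be the space of linear forms constant on $F$. The form $\eta^0$ lies in the relative interior of the normal cone of $F$, and this cone spans $V$. So every $\eta\in V$ near $\eta^0$ is minimal on $F$, and it still has $S$ as an upper set.

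The space $V$ contains $e_{i+1}-e_i$ whenever $x_i=x_{i+1}$. We may thus choose such an $\eta$ to be strictly increasing along each tie of $x$. We may also choose it generic, so that every element of $V$ is constant on each level of $\eta$.

Next choose $\mu,\mu'\in\mathbb R^n$ with the same levels as $\eta$, in the same order. Take them so small that $\alpha=x-\mu-\mu'$ is strictly decreasing. Take their values on the levels to be jointly linearly independent over $\mathbb Q$, modulo the $\mathbb Q$-span of the $x_i$.

Let $i$ lie in the lowest level of $\eta$ contained in $S$, and $j$ in the highest level outside $S$. For small $\delta>0$, set
$$\alpha(1)=\alpha-\delta(e_i-e_j),\qquad\alpha(2)=\mu^\downarrow,\qquad\alpha(3)=\mu'^\downarrow.$$
By Lidskii's theorem (see [11]), adding a Hermitian matrix changes the vector of eigenvalues by a convex combination of permutations of the eigenvalues of that matrix. So the spectrum $\gamma$ of any sum of three matrices with these eigenvalues satisfies
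$$\eta\cdot\gamma\le\eta\cdot(\alpha(1)+\mu+\mu')<\eta\cdot x,$$
and hence $\gamma\notin Q$. By hypothesis, there is a Horn tuple $(I,J,J',K)$, the same for a sequence of $\delta$ tending to $0$, with
$$q(K)>|\alpha(1)|_I+|\mu^\downarrow|_J+|\mu'^\downarrow|_{J'}.$$

At $\delta=0$, diagonal matrices give a sum with spectrum $x$. The right side is then at least $|x|_K$, which is at least $q(K)$. It follows that $i\in I$, $j\notin I$, and
$$q(K)=|x|_K=|x|_I+\big(|\mu^\downarrow|_J-|\mu|_I\big)+\big(|\mu'^\downarrow|_{J'}-|\mu'|_I\big).$$
By independence, $|x|_K=|x|_I$. Moreover, the entries of $\mu^\downarrow$ indexed by $J$ are a rearrangement of the entries of $\mu$ indexed by $I$, and likewise for $\mu'$ and $J'$.

Let $N$ be the number of pairs $(a,b)$ with $a\in I$, $b\notin I$ and $\eta_a<\eta_b$. Since $|\lambda(J)|$ counts the pairs $a\in J$, $b\notin J$ with $b<a$, we have $|\lambda(J)|\ge N$. Similarly $|\lambda(J')|\ge N$.

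On the other hand, $\lambda(I)\subset\lambda(K)$ and $|x|_I=|x|_K$. So corresponding elements of $I$ and $K$ lie in the same tie of $x$. Hence $|\lambda(K)|-|\lambda(I)|$ is at most the number of pairs $a\in I$, $b\notin I$ with $a<b$ in one tie. All these pairs have $\eta_a<\eta_b$. Therefore
$$2N\le|\lambda(J)|+|\lambda(J')|=|\lambda(K)|-|\lambda(I)|\le N,$$
which gives $N=0$ and $K=I$.

Since $x$ is in the relative interior of $F$ and $|x|_K=q(K)$, the sum over $K$ equals $q(K)$ on all of $F$. Its indicator vector lies in $V$, so $K$ is a union of levels of $\eta$. As $N=0$, $K$ is an upper set. It contains $i$ and not $j$, so $K=S$. Thus $|x^0|_S=q(S)$, which proves (G). ∎

*Remark.* Two summands do not detect (E). Let $Q$ consist of the decreasing $x\in\mathbb R^4$ with $|x|=0$ and $x_1+x_3\ge2$. Property (E) fails for $x=(2,0,0,-2)$, $y=(1,1,1,-3)$ and $i=1$.

For $m=2$, however, the Horn triples $(\{1,2\},\{1,3\},\{1,3\})$ and $(\{1,3\},\{1,2\},\{1,3\})$ require
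$$\alpha_1+\beta_1+\min(\alpha_2+\beta_3,\ \alpha_3+\beta_2)\ge2.$$
When this holds, $\operatorname{diag}(\alpha_1,\alpha_2,\alpha_3,\alpha_4)+\operatorname{diag}(\beta_1,\beta_3,\beta_2,\beta_4)$ has its spectrum in $Q$.

Joint constraints let us treat long exact sequences. When every $P_t$ below is a point, a different description was given by Chindris [6].

**Theorem 6.** *Let $P_1,\dots,P_k\subset\mathbb R^n_{\ge0}$ be integral exchange polyhedra, with coordinate sums $d_t$ and functions $p_t$. Over any discrete valuation ring, there is an exact sequence*
$$0\to M_1\to\dots\to M_k\to0$$
*with the type of each $M_t$ in $P_t$ if and only if $\sum(-1)^td_t=0$ and*
$$\sum_tp_t(K_t)\le\tfrac12\sum_td_t$$
*for all Horn triples $(I_t,J_t,K_t)$, $1\le t\le k$, such that $J_t\cap I_{t+1}=\emptyset$ for $t<k$.*

*Proof.* For partitions with at most $n$ parts, a short exact sequence of given types exists exactly when the types are the eigenvalues of Hermitian matrices with $C=A+B$, where $C$ corresponds to the middle term ([15], [16], [17]).

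Let $\gamma_t$ be the type of $M_t$, and $\nu_t$ the type of its image in $M_{t+1}$, with $\nu_0=\nu_k=0$. We therefore need $k$ triples of matrices, each with sum zero, with integer eigenvalues
$$(\nu_{t-1}^*,\nu_t^*,\gamma_t)\ \text{ for even }t,\qquad(\nu_{t-1},\nu_t,\gamma_t^*)\ \text{ for odd }t.$$
Each $\nu_t$ with $0<t<k$ appears once with a star and once without. By (c) and (d), the constraints form an integral exchange polyhedron. Its coordinate sum is $\sum(-1)^td_t$, which must vanish.

For even $t$, write the elements of $R^n(3)$ as $(I_t^\vee,J_t^\vee,K_t)$, with $(I_t,J_t,K_t)$ a Horn triple. For odd $t$, the duality between $r$-planes and $(n-r)$-planes lets us write them as $(I_t^c,J_t^c,(K_t^c)^\vee)$, where $c$ denotes the complement. The sum over the resulting $S\in\mathcal R$ is
$$\sum_t|\gamma_t|_{K_t}-\sum_{t\text{ odd}}d_t+\sum_{0<t<k}\big(|\nu_t|-|\nu_t|_{J_t}-|\nu_t|_{I_{t+1}}\big).$$
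The infimum of the last sum over $\nu_t\ge0$ is $0$ if all $J_t\cap I_{t+1}$ are empty, and $-\infty$ otherwise. Theorems 4 and 5 finish the proof. ∎

We close with other groups. Let $G$ be a compact connected semisimple Lie group, with an invariant inner product on its Lie algebra $\mathfrak g$. Fix a Cartan subalgebra $\mathfrak t$ and positive roots, and let $W$ be the Weyl group.

The orbit of a fundamental weight $\varpi\in\mathfrak t$ is a flag variety. For $\theta\in W\varpi$, let $\Omega_\theta$ be the closure of the Borel orbit of $\theta$, with $\Omega_\varpi$ a point. The Hersch–Zwahlen lemma has the following analogue, a consequence of [1]:
$$\langle x,L\rangle\ge\langle x,\theta\rangle\quad\text{for dominant }x\text{ and }L\in\Omega_\theta.\tag{5}$$
When the polytopes below are points, the next theorem is known ([4], [13]). We claim no converse or integrality statement in this setting.

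**Theorem 7.** *Let $P(1),\dots,P(m)\subset\mathfrak t$ be polytopes whose edges are parallel to roots, each containing the dominant conjugates of its points. There are $A(s)\in G\cdot P(s)$ with $\sum A(s)=0$ if and only if*
$$\sum_s\min_{x\in P(s)}\langle\theta(s),x\rangle\le0$$
*for every fundamental weight $\varpi$ and all $\theta(1),\dots,\theta(m)\in W\varpi$ such that $\prod[\Omega_{\theta(s)}]$ is the class of a point.*

*Proof.* Necessity follows from (5), since any translates of these Schubert varieties meet.

Conversely, minimize the norm of $B=\sum A(s)$ over $A(s)\in G\cdot P(s)$, and suppose $B\ne0$. We may take $B$ dominant. Choose $\varpi$ with positive coefficient in the expansion of $B$ in fundamental weights.

As in (4), $B$ commutes with each $A(s)$. So $A(s)=g_sx(s)$ and $B=g_s\xi(s)$, with $g_s\in G$, $x(s)\in P(s)$ dominant, and $\xi(s)\in\mathfrak t$. Using the stabilizer of $x(s)$ in $W$, we arrange that $\langle\rho,\xi(s)\rangle\le0$ for every positive root $\rho$ orthogonal to $x(s)$.

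The centralizer of $B$ fixes $\varpi$. Hence $\theta(s)=g_s^{-1}\varpi$ lies in $W\varpi$, and for every root $\rho$,
$$\langle\rho,\theta(s)\rangle>0\ \Longrightarrow\ \langle\rho,\xi(s)\rangle>0.\tag{6}$$

Varying $x(s)$ shows that it minimizes $\xi(s)$ on $P(s)$. At any vertex minimizing $\xi(s)$, the outgoing edges are along roots that pair nonnegatively with $\xi(s)$. By (6), they pair nonnegatively with $\theta(s)$. So these vertices, and hence $x(s)$, minimize $\theta(s)$. The sum of these minima is $\langle\varpi,B\rangle>0$.

It remains to compute the product of the classes. The point $\varpi$ is the unique maximum of $\langle B,\cdot\rangle$ on its orbit. By (5), it is the only common point of the varieties $g_s\Omega_{\theta(s)}$.

The normal space to $g_s\Omega_{\theta(s)}$ at $\varpi$ is the image under $g_s$ of the sum of the real root planes for the positive $\rho$ with $\langle\rho,\theta(s)\rangle>0$. For these roots, $\langle\rho,\xi(s)\rangle>0$ by (6), and therefore $\langle\rho,x(s)\rangle>0$.

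Suppose normal vectors $X_s$, not all zero, have sum zero. Solve $[Y_s,A(s)]=X_s$ with $Y_s$ in the same normal spaces. The quadratic term in the analogue of (4) is $-\sum\langle[Y_s,B],[Y_s,A(s)]\rangle$. It is negative, since each root plane contributes to the sum a nonnegative multiple of $\langle\rho,\xi(s)\rangle\langle\rho,x(s)\rangle$, and not all these multiples vanish. This contradicts minimality.

So the intersection is transversal, the product is the class of a point, and one of the stated inequalities fails. ∎
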